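# Decentralized Stabilization of DC Microgrids: Exact Limits of Scalable Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decentralized stability conditions test a given set of converter controllers. We ask when suitable controllers exist at all. An explicit index, computed from the hardware at finitely many complex frequencies, is shown to bound the network impedance from below under all decentralized linear time-invariant (LTI) controllers. For radial, ring and weakly meshed microgrids we prove the converse: margins independent of the number of buses are achievable if and only if the index is bounded, and a finite list of controllers is then enough. This converse fails for heavily meshed networks. Periodic decentralized controllers, by contrast, achieve such margins in every topology of bounded degree whenever a central controller does. As an example, we obtain in closed form the exact constant power load limit of a network of buck converters with filtered loads.

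## I. Introduction

DC microgrids connect generation, storage and electronic loads through power converters, and they are expected to grow by the addition of new units. Each converter is normally controlled from local measurements. These controllers must keep the network stable, with margins that do not vanish as buses are added. Constant power loads make this difficult because their incremental conductance is negative.

Much is known about certifying given controllers. When a certificate fails, however, the designer cannot tell whether the cause is the test, the tuning or the hardware. This paper determines when the cause is the hardware.

### A. Literature review

Plug-and-play designs based on Lyapunov functions and passivity appear in [2], [3]. Laib, Watson, Ojo and Lestas [1] admit larger constant power loads by combining several decentralized conditions across frequency. Their paper is our starting point. Recent work treats unstable subsystems [4], searches for certificates by optimization [5], and compares the available criteria [6]. Scale-free synthesis from a sufficient condition is studied in [7]. The obstructions in [8], [9] concern particular controller structures or passivity frameworks.

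For a single network, the existence of decentralized controllers is decided by fixed modes [10]. That test does not control the margins as the network grows. Size-dependent lower bounds are known for strings [11]–[13], including heterogeneous ones [12], and are the closest precedents of Theorem 1. We know of no earlier necessary and sufficient condition for scalable decentralized stabilization with general bus dynamics.

Several of our tools are classical: lower bounds from right half-plane zeros [14], interpolation by units and the Youla parametrization [15], [16], and signalling through the plant with time-varying controllers [17], [18]. Local approximation of Riccati gains is studied in [19].

### B. Main contributions

The main result, Theorem 2, characterizes scalable stabilizability for microgrids with a bounded number of loops. Its necessity part covers LTI controllers of any order, each tuned with full knowledge of the network. Its sufficiency part uses finitely many controllers, selected in radial networks from local information. Buses may be unstable, nonminimum phase and of any order. We impose a parity condition on their real zeros, and we require that any bus may be replaced by a stiff voltage source.

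Theorem 1 gives the underlying lower bound in any topology. Theorem 3 shows that the restriction on loops cannot be dropped. Theorem 4 shows that the obstruction comes from time invariance.

### C. Paper outline

Section II gives the model and defines the index. Section III states the results, Section IV applies them, and Section V concludes. The proofs are in the appendices.

### D. Symbols and notations

The open right half-plane is $\mathbf C_+$, and $\overline{\mathbf C}_+$ is its closure including $\infty$. The ring of proper, stable, real rational functions is $\mathcal S$, with supremum norm $\|\cdot\|_\infty$. A *unit* is an invertible element of $\mathcal S$. Vector norms are Euclidean and matrix norms are induced. A bus quantity without its index denotes the corresponding diagonal matrix. A family of systems is *uniformly stable* if $\|X(t)\|\le Ce^{-\lambda t}\|X(0)\|$ with common constants $C,\lambda>0$.

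## II. Network models and problem setting

### A. Graph and microgrid signals

A microgrid $\mathcal N$ is a finite simple graph of buses and lines, with degrees at most $d$. Its component models come from a fixed finite catalogue. All signals are deviations from an equilibrium.

A bus is either *active*, with a converter and loads, or *clamped* by a stiff source, so that $v_j=0$. A family of microgrids is *closed under clamping* if clamping any bus of a member gives another member.

We call $\mathcal N$ *radial* if its active buses induce a forest. We then choose a root in each tree. We write $\mathrm{ch}(j)$ for the children of $j$, and $[j,k]$ for the buses on the path from $j$ to a descendant $k$. Omitting $j$ gives $(j,k]$.

### B. Line dynamics

Line $e$ has admittance $L_e(s)=1/(r_e+sl_e)$, with $r_e,l_e>0$. Let $\mathcal L(s)$ be the Laplacian with these weights, with the rows and columns of clamped buses deleted. The currents entering the active buses are
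$$i=i_d-\mathcal Lv,\tag{1}$$
where $i_d$ is a disturbance. In a radial network, $L_k$ denotes the line from $k$ to its parent.

### C. Bus dynamics

The averaged and linearized model of an active bus, without its controller, is
$$\dot x_j=A_jx_j+B_ju_j+E_ji_j,\qquad v_j=C_jx_j,\qquad y_j=H_jx_j+D_ji_j.\tag{2}$$
The control $u_j$ and the measurement $y_j$ may be vectors.

**Assumption 1.** The pair $(A_j,B_j)$ is stabilizable and $(H_j,A_j)$ is detectable. The transfer functions $P_j^u$ from $u_j$ to $v_j$ and $P_j^y$ from $i_j$ to $y_j$ are not identically zero.

Fix $F_j,K_j$ such that $A_j+B_jF_j$ and $A_j-K_jH_j$ are Hurwitz, and introduce the observer
$$\dot{\hat x}_j=A_j\hat x_j+B_ju_j+K_j\varepsilon_j,\qquad \varepsilon_j=y_j-H_j\hat x_j.\tag{3}$$
Then
$$v_j=T_ji_j+T_j^u(u_j-F_j\hat x_j),\qquad \varepsilon_j=T_j^yi_j,\tag{4}$$
where $T_j\in\mathcal S$ is strictly proper and
$$T_j^u=C_j(sI-A_j-B_jF_j)^{-1}B_j,\qquad T_j^y=H_j(sI-A_j+K_jH_j)^{-1}(E_j-K_jD_j)+D_j.$$

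The ring $\mathcal S$ is a principal ideal domain [16]. The entries of $T_j^u$ and of $T_j^y$ therefore have greatest common divisors $t_j^u=T_j^u\alpha_j$ and $t_j^y=\beta_jT_j^y$, with $\alpha_j,\beta_j$ stable. Put $t_j=t_j^ut_j^y$.

Let $b_j=\prod_p(s-p)/(s+\bar p)$, where $p$ runs over the common zeros of $T_j$ and $t_j$ in $\mathbf C_+$, with the smaller multiplicity. Put $a_j=T_j/b_j$.

Bus $j$ is *rigid* at $z\in\overline{\mathbf C}_+$ if $t_j/b_j$ vanishes at $z$. Lemma 1 will show that, under any controllers that stabilize the network, the bus impedance $Z_j$ contains the factor $b_j$, and $Z_j/b_j=a_j$ wherever the bus is rigid. Let $\mathcal Z$ be the finite set of points at which some bus of the catalogue is rigid. Every bus is rigid at $\infty$.

**Assumption 2.** Each bus is rigid at no more than one point of $(0,\infty)$.

This allows the real zero of a boost converter. It does not restrict multiplicities, nonreal zeros or zeros on the imaginary axis.

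### D. Microgrid small-signal model

A decentralized LTI controller consists of a finite-dimensional system from $y_j$ to $u_j$ at each active bus. It is *stabilizing* if the closed-loop state matrix is Hurwitz. The network impedance, from $i_d$ to $v$, is the symmetric matrix
$$G=(I+Z\mathcal L)^{-1}Z.\tag{5}$$

For $z\in\mathcal Z$, let $\mathcal N_z$ be obtained by clamping all buses that are not rigid at $z$. In $\mathcal N_z$, let $b_{jk}$ be the greatest common Blaschke factor of the products $\prod_{\ell\in\pi}b_\ell$ over all paths $\pi$ of active buses from $j$ to $k$. Take $b_{jk}=1$ if there is no such path. Still in $\mathcal N_z$, define
$$\tilde G_{jk}=\frac{[(I+T\mathcal L)^{-1}T]_{jk}}{b_{jk}},\qquad \Gamma(\mathcal N,z)=\max_j\Big(\sum_k|\tilde G_{jk}(z)|^2\Big)^{1/2}.\tag{6}$$
We set $\Gamma=\infty$ if $I+T(z)\mathcal L(z)$ is singular. Otherwise any singularity of $\tilde G_{jk}$ at $z$ is removable, by (13) below. We have $\Gamma=0$ if $z=\infty$ or if no bus remains active.

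## III. Main results

**Theorem 1.** *Let Assumption 1 hold, and let all active buses of $\mathcal N$ be rigid at $z$. Every stabilizing decentralized LTI controller satisfies*
$$\|G\|_\infty\ge\Gamma(\mathcal N,z).$$
*If $\Gamma(\mathcal N,z)=\infty$, no such controller exists.*

*Proof.* See Appendix A.

**Remark 1 (Robustness).** The bound limits stability margins as well as disturbance rejection. At a peak frequency, symmetry gives a vector $\xi\ne0$ with $G\bar\xi=\|G\|_\infty\xi$. Adding shunt admittances $-\bar\xi_j/(\xi_j\|G\|_\infty)$ at the buses with $\xi_j\neq0$ places a pole at that frequency (cf. [20]). Their modulus is at most $1/\Gamma$.

For radial networks the test takes a decentralized form. Put $\kappa_j=a_j(z)$ if $j$ is rigid at $z$, and $\kappa_j=0$ otherwise. Starting from the leaves, evaluate at $z$
$$\Lambda_j=\mathcal L_{jj}-\sum_{k\in\mathrm{ch}(j)}L_k^2b_k\psi_k,\qquad \psi_j=\frac{\kappa_j}{1+b_j\kappa_j\Lambda_j},\qquad \Theta_j=|\psi_j|^2\Big(1+\sum_{k\in\mathrm{ch}(j)}|L_k|^2\Theta_k\Big).\tag{7}$$

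**Theorem 2.** *Let Assumptions 1 and 2 hold. Let $\mathfrak F$ be a family of microgrids, closed under clamping, each with at most $q$ independent loops. The following statements are equivalent.*

- **Statement 1:** *Each member has a stabilizing decentralized LTI controller, and these can be chosen with $\sup_{\mathfrak F}\|G\|_\infty<\infty$.*
- **Statement 2:** $\sup\{\Gamma(\mathcal N,z):\mathcal N\in\mathfrak F,\ z\in\mathcal Z\}<\infty$.
- **Statement 3:** *Controllers from one finite list of LTI systems can be assigned to the active buses so that the closed loops are uniformly stable.*

*If $q=0$, an equivalent condition is that the denominators in (7) are nonzero and the $\Theta_j$ are bounded, over all members, choices of roots and $z\in\mathcal Z$.*

*When these statements hold, there is an integer $m$ such that, in radial members, each bus can select its controller from its depth modulo $m$ and a neighbourhood of fixed radius in the rooted tree.*

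*Proof.* See Appendix B.

**Remark 2 (Conservatism).** Statement 1 does not restrict controller order or design method. When Statement 2 fails, no improvement of the certificates in [1]–[7] can therefore guarantee a size-independent bound on $G$.

**Remark 3 (Why values suffice).** An interpolation problem usually involves derivatives and a Pick matrix coupling different zeros. Neither appears in Statement 2. The design lets $m$ consecutive generations of buses share one interpolation problem. Its data decay exponentially in $m$, while the cost of interpolating them stays bounded.

**Remark 4 (Droop control).** Suppose that $t_j(0)\ne0$ for all buses. Droop coefficients $Z_j(0)=R_j\ge0$ can then be prescribed for each bus type without changing the criterion. Add a constant multiple of $t_j$ to $T_j$ so that $T_j(0)=R_j$, and multiply $\alpha_j$ and $t_j^u$ by $s/(s+1)$. The construction is unchanged. The only new point of $\mathcal Z$ is $0$, where $\Gamma\le\max_jR_j$.

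**Theorem 3.** *There is a catalogue satisfying Assumptions 1 and 2 with both of the following properties.*

- *Every microgrid has $\Gamma\le1$.*
- *Along any sequence of 3-regular networks of active buses whose girth tends to infinity, all stabilizing decentralized LTI controllers give $\|G\|_\infty\to\infty$.*

*Proof.* See Appendix C.

Finally, consider *periodic* decentralized controllers with a common clock. In each of finitely many repeating time slots, converter $j$ applies $u_j(t)=\Phi_j(t)\xi_j$. At the end of the slot it replaces its state $\xi_j$ by a linear function of $\xi_j$ and $\int\Psi_j(t)y_j(t)\,dt$. Write the uncontrolled microgrid as $\dot X=\mathbf AX+\mathbf Bu$, $y=\mathbf HX$.

**Theorem 4.** *Let Assumption 1 hold, and consider any family of microgrids. Suppose that there are uniformly bounded matrices $\mathbf F,\mathbf K$ for which $\mathbf A+\mathbf{BF}$ and $\mathbf A-\mathbf{KH}$ are uniformly stable. Then periodic decentralized controllers, with a common period and bounded orders and coefficients, make the family uniformly stable.*

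*Proof.* See Appendix D.

## IV. Examples

### A. Microgrid with filtered constant power loads

Each active bus has a buck converter and a load of power $P$ and voltage $V$ behind an input filter. With $g_0=P/V^2$,
$$\begin{aligned}L_f\dot i_f&=u-R_fi_f-v,& C_f\dot v&=i_f-i_0+i,\\ l_0\dot i_0&=v-r_0i_0-v_0,& c_0\dot v_0&=i_0+g_0v_0.\end{aligned}\tag{8}$$
The converter measures $y=(i_f,v)$. All lines equal $1/(r+sl)$. The load admittance is
$$Y_0=\frac{c_0s-g_0}{l_0c_0(s-p)(s-\bar p)},\qquad 2\operatorname{Re}p=\frac{g_0}{c_0}-\frac{r_0}{l_0},\qquad |p|^2=\frac{1-r_0g_0}{l_0c_0}.$$
Suppose that $p$ is nonreal and $g_0>r_0c_0/l_0$, so that the converter has to damp the load actively.

The model is controllable and observable. Setting $v=i=0$, or $u=y=0$, leaves only the filter modes. Hence $T^u$ and $T^y$ vanish at $p,\bar p$ and at no other finite point of $\overline{\mathbf C}_+$.

With $u=0$, the isolated bus has no mode at $p$, and its impedance is $1/Y_0+O((s-p)^2)$. By the last step of the proof of Lemma 1, the same holds for $T$. Thus $b$ has simple zeros at $p,\bar p$, the bus is rigid there, and
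$$a(p)=\frac{4l_0c_0\,p\operatorname{Re}p}{c_0p-g_0}.$$
Since $|c_0p-g_0|^2=c_0/l_0$,
$$\varrho:=|a(p)L(p)|=\frac{2\,(g_0l_0/c_0-r_0)\sqrt{1-r_0g_0}}{|r+lp|}.\tag{9}$$

If $j$ and $k$ are joined by $\nu_{jk}$ shortest active paths, each with $n$ lines, then (13) gives
$$|\tilde G_{jk}(p)|=\nu_{jk}\,|a(p)|\,\varrho^n.\tag{10}$$
With at most $q$ loops, $\nu_{jk}\le2^q$. At most $d(d-1)^{n-1}$ buses lie at distance $n$ from a given bus, and trees attain this number. By Theorem 2, the family of all such microgrids is scalably stabilizable by decentralized LTI control **if and only if**
$$\varrho\sqrt{d-1}<1.\tag{11}$$

Take $V=400$ V, $r_0=0.02\ \Omega$, $l_0=1$ mH, $c_0=1$ mF, $r=0.1\ \Omega$ and $l=0.3$ mH.

| Requirement | Impossible above (per bus) |
|---|---|
| Passive bus impedance | 3.2 kW |
| Scalable LTI control, $d=3$ (exact limit) | 21.4 kW |
| Scalable LTI control, chains and rings (exact limit) | 29.1 kW |

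The first row holds because a nonzero passive impedance has no zero in $\mathbf C_+$.

Beyond the limit (11), each individual network remains stabilizable, by Theorem 2 applied to a finite family. Fixed modes therefore do not detect the problem. At 40 kW, however, a chain of $n$ buses has $\|G\|_\infty\ge0.45\cdot1.4^{n-1}\ \Omega$ under every such controller. This exceeds 7 k$\Omega$ for $n=30$.

Theorem 4 still applies. State feedback can assign $\ddot v_j$, leaving decoupled controllable buses that drive stable lines. Output injection can cancel the voltages that drive the lines, leaving stable lines that drive observable buses. Periodic controllers therefore remove the limit (11).

### B. Microgrid with nonminimum-phase buses

Take $L=2/(s+1)$ and a minimal realization of $v=Ti+tu$, $y=i$, where
$$T=\frac2{s+1}+\tau\frac{s-1}{(s+1)^2},\qquad t=\frac{(s-1)^2}{(s+1)^3}.\tag{12}$$
Here $b=1$, $\mathcal Z=\{1,\infty\}$ and $\tilde G(1)=(I+\mathcal L(1))^{-1}$. Hence $\Gamma\le1$, and Theorem 2 gives scalable controllers for every $\tau$.

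For large $\tau$ these controllers cannot be identical. A common controller that stabilizes the chains of one, two and three buses makes $ZL$ holomorphic in $\mathbf C_+$ and different from $-1/2$ and $-1$. Since $(ZL)(1)=1$ and $(ZL)'(1)=\tau/4-1$, Landau's theorem, stated in Appendix C, bounds $\tau$.

## V. Conclusions

For radial, ring and weakly meshed DC microgrids, scalable decentralized LTI stabilization is decided by one controller-independent index. This yields exact load limits against which any design protocol can be measured. The controller orders and gains in our constructions are independent of network size but may be large. An exact LTI criterion without Assumption 2, or for heavily meshed networks, remains open.

## Appendix A: Proof of Theorem 1

We may assume $z\ne\infty$. Let $\chi_j$ be the characteristic polynomial of the isolated bus with its controller, and write $Z_j=n_j/\chi_j$.

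**Lemma 1.** *Suppose that the network is stable, and let $z\in\overline{\mathbf C}_+$ be a finite zero of $t_j$. Then $\chi_j(z)\ne0$, and $(Z_j-T_j)/t_j$ is holomorphic at $z$.*

*Proof.* Drop the index $j$. With controller $(A_c,B_c,C_c,D_c)$, the isolated bus has state matrix
$$A_o=\begin{pmatrix}A+BD_cH&BC_c\\B_cH&A_c\end{pmatrix}.$$
Suppose that $z$ is an eigenvalue of $A_o$.

If $T^u(z)=0$, take an eigenvector $(x,\xi)$ and put $u=D_cHx+C_c\xi$. Then $zx=Ax+Bu$, so $Cx=T^u(z)(u-Fx)=0$.

If $T^y(z)=0$, take a left eigenvector $(p_1,p_2)$ and put $\lambda=p_1BD_c+p_2B_c$. Then $p_1(zI-A)=\lambda H$. The current $i$ enters this mode with coefficient $p_1E+\lambda D=(\lambda+p_1K)T^y(z)=0$.

In either case, padding with zeros gives a right or left eigenvector of the network. This contradicts stability, so $\chi(z)\ne0$.

Now run (3) alongside the controller. Substituting $y=H\hat x+\varepsilon$ gives $u-F\hat x=Q\varepsilon$, where $Q$ has state matrix $A_o$. Thus $Q$ is holomorphic at $z$, and $Z=T+T^uQT^y$ by (4). ∎

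Up to the stable line factors, the characteristic polynomial of the network is $\det(\chi+n\mathcal L)$. Expanding cofactors along paths, as in Mason's rule, gives
$$G_{jk}=\sum_{\pi:j\to k}\ \prod_{\ell\in\pi}n_\ell\prod_{e\in\pi}L_e\ \frac{\det(\chi+n\mathcal L)_{\setminus\pi}}{\det(\chi+n\mathcal L)}.\tag{13}$$
The sum is over simple paths of active buses, and the subscript deletes their rows and columns.

By Lemma 1, $n_\ell/b_\ell$ is holomorphic in $\mathbf C_+$. Hence so is $G_{jk}/b_{jk}$. Since $|b_{jk}|=1$ on the imaginary axis, the maximum principle gives
$$\sum_k|(G_{jk}/b_{jk})(z)|^2\le\|G\|_\infty^2.$$

All buses are rigid at $z$, so $\chi_\ell(z)\ne0$ and $(Z_\ell/b_\ell)(z)=a_\ell(z)$. In particular, $I+T(z)\mathcal L(z)$ is invertible. After the $\chi_\ell$ are cancelled, (13) expresses $(G_{jk}/b_{jk})(z)$ through the numbers $(Z_\ell/b_\ell)(z)$ and controller-independent quantities. It therefore equals $\tilde G_{jk}(z)$. ∎

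## Appendix B: Proof of Theorem 2

Statement 3 implies Statement 1, since the input and output matrices of $G$ are uniformly bounded. Statement 1 implies Statement 2 by Theorem 1 applied to $\mathcal N_z\in\mathfrak F$. It remains to deduce Statement 3 from Statement 2.

Use the coordinate $\zeta_z=s-z$ at finite $z$, and $\zeta_\infty=1/s$. Let $\mu$ be the largest multiplicity of a zero in $\overline{\mathbf C}_+$ of any $t_j/b_j$. For $\phi$ holomorphic near $\mathcal Z$, let $J\phi$ list its Taylor coefficients of order less than $\mu$ at all points of $\mathcal Z$. All data below are symmetric under conjugation. On such data, Hermite interpolation in $1/(s+1)$ gives a linear right inverse $\mathcal I$ of $J$ with values in $\mathcal S$. Points of $\mathcal Z$ in $\mathbf C_+$ are called *interior*, and the others *boundary* points.

A *block* of a radial network is a connected component of the active buses with depths in $(\nu m,(\nu+1)m]$, for some $\nu\ge0$. It has a top bus $o$. Its buses at depth $(\nu+1)m$ are *terminal*. Each root forms a further block, with no terminal bus.

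**Lemma 2.** *There is a constant $C_0$, depending only on $\mathcal Z$ and $\mu$, with the following property. Give each bus of a block a function $\psi_\ell$, holomorphic near $\mathcal Z$, that is nonzero at the interior points and has one sign at the real interior points. For every $\epsilon>0$ there are $U_\ell\in\mathcal S$ with $JU_\ell=J\psi_\ell$ such that, for every terminal $k$,*
$$\Big\|\prod_{\ell\in[o,k]}L_\ell U_\ell\Big\|_\infty\le C_0\Big\|J\prod_{\ell\in[o,k]}L_\ell\psi_\ell\Big\|+\epsilon.\tag{14}$$

*Proof.* *Step 1: interior points.* A unit of $\mathcal S$ can be given finitely many prescribed Taylor coefficients in $\mathbf C_+$, provided that its prescribed values are nonzero and those at real points have one sign [15], [16, Ch. 2]. For each nonterminal $\ell$, choose a unit $U_\ell$ matching $\psi_\ell$ at the interior points.

For terminal $k$ and $\eta>0$, the function
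$$V_k=(1+\eta s)^m\prod_{\ell\in[o,k]}L_\ell\prod_{\ell\in[o,k],\,\ell\ne k}U_\ell$$
is a unit. Let $c_k$ consist of the interior coefficients of $(1+\eta s)^m\prod_{[o,k]}L_\ell\psi_\ell$, with zeros at the boundary points. Then $U_k=\mathcal Ic_k/V_k$ matches $\psi_k$ at the interior points. The product on the left of (14) equals $\mathcal Ic_k/(1+\eta s)^m$, so (14) holds for small $\eta$.

*Step 2: boundary values.* For a boundary point $z$, let $e_{z,\delta}=\delta/(\zeta_z+\delta)$. On $\overline{\mathbf C}_+$,
$$|e_{z,\delta}|\le1,\qquad|1-e_{z,\delta}|\le1,\qquad|(1-e_{z,\delta})e_{z,\delta^2}|\le\delta.$$
Also $e_{z,\delta}\to0$ locally uniformly away from $z$ as $\delta\to0$. Replace each $U_\ell$ by
$$U_\ell\prod_z(1-e_{z,\delta})+\sum_z\psi_\ell(z)e_{z,\delta^2},$$
where $z$ runs over the boundary points.

Expand the product in (14). The product of the first summands is no larger than before. All mixed terms tend to zero uniformly. The remaining term for each $z$ has norm tending to $|\prod L_\ell(z)\psi_\ell(z)|$. Thus (14) persists for small $\delta$, with a larger $C_0$ that is still independent of $m$.

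The new functions are bounded independently of $\delta$. Their interior coefficients and boundary values converge to the required ones. A correction by $\mathcal I$, of vanishing norm, makes these exact.

*Step 3: boundary derivatives.* For $n\ge1$, the function $(\zeta_ze_{z,\delta'})^n$ has leading term $\zeta_z^n$ and norm at most $(\delta')^n$. Multiply it by a fixed stable function that equals $1$ at $z$ and vanishes to order $\mu$ at the other points of $\mathcal Z$. Conjugate pairs of such terms correct the coefficients of orders $1,\dots,\mu-1$ successively, at an arbitrarily small cost in norm. ∎

The construction has five parts. Parts 1 and 2 produce interpolation data. Part 3 solves the interpolation problem for radial networks, Part 4 closes the loops, and Part 5 realizes the controllers. The positive constants $C$, $c$ and $\rho<1$ do not depend on the member of $\mathfrak F$.

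**• Part 1: Estimates at the points of $\mathcal Z$.** Let $\gamma$ be the supremum in Statement 2. Fix $z$ and put $M=I+b\kappa\mathcal L$. A bus with $\kappa_j=0$ contributes a row of the identity and acts as if clamped. Hence $M$ is invertible for every member of $\mathfrak F$.

In a radial network, let $N_{kj}=L_k$ for $k\in\mathrm{ch}(j)$, with all other entries zero. For any diagonal $g$, the matrix $\Lambda=\operatorname{diag}(\mathcal L_{jj})-N^\top gN$ is diagonal, and
$$I+g(\mathcal L-\Lambda)=(I-gN^\top)(I-gN).\tag{15}$$

Let $M_j$ be the matrix $M$ when only $j$ and its descendants are left active. Elimination from the leaves has the denominators in (7) as its pivots. These are therefore nonzero, $\psi_j=\kappa_j(M_j^{-1})_{jj}$, and with $g=b\psi$,
$$M=(I+b\kappa\Lambda)(I-gN^\top)(I-gN).\tag{16}$$
Apply this factorization to $M_j$ for $s$ near $z$. It gives $\tilde G_{kj}=\psi_j\prod_{\ell\in(j,k]}L_\ell\psi_\ell$ in that network. Thus $\Theta_j=\sum_k|\tilde G_{kj}(z)|^2\le\gamma^2$. When $q=0$ nothing else from Statement 2 is used, which will prove the assertion about (7).

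The numbers $\theta_j=1+\sum_{k\in\mathrm{ch}(j)}|L_k|^2\Theta_k$ lie in $[1,C]$ and satisfy
$$\sum_{k\in\mathrm{ch}(j)}|L_k\psi_k|^2\theta_k=\theta_j-1.$$
Iterate this relation, using $|b_\ell(z)|\le1$. Summing over the descendants $k$ that lie $n$ generations below $j$, we obtain
$$\sum_k\prod_{\ell\in(j,k]}\max(1,|b_\ell|)^2\,|L_\ell\psi_\ell|^2\le C\rho^n.\tag{17}$$

The columns of $(gN)^n$ have disjoint supports, so $\|(gN)^n\|^2\le C\rho^n$. Moreover,
$$(gN^\top)^{n+1}=g\,((gN)^n)^\top N^\top,\qquad(I+b\kappa\Lambda)^{-1}=I-\Lambda g.$$
Hence (16) gives $\|M^{-1}\|\le C$.

A general member becomes radial after at most $q$ buses are clamped. Release these one at a time. At a released bus $j$, the Schur complement is $1+b_j\kappa_j\Lambda$, with a scalar $\Lambda$ that is bounded by induction. Its inverse is $1-\Lambda b_j\tilde G_{jj}$ if $j$ is rigid and $1$ otherwise, so it is bounded too. Thus $\|M^{-1}\|\le C$ throughout $\mathfrak F$.

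These estimates survive a sufficiently small change, of size $\epsilon$, in all the numbers $\kappa_j,b_j,L_e$. Indeed, each $M^{-1}$, and hence each $\psi_j$, changes by $O(\epsilon)$. With the original $\theta_j$ we still have
$$(1+\epsilon)^2\sum_{k\in\mathrm{ch}(j)}|L_k\psi_k|^2\theta_k\le\theta_j-\tfrac12,$$
which gives (17).

**• Part 2: Interpolation data.** Consider a radial member. If $j$ is rigid at an interior point $z$, then $a_j(z)\ne0$ by the definition of $b_j$. Since $\Lambda_j$ is bounded, $|\psi_j|\ge c$ there. Let $\sigma_j$ be the sign of $\psi_j$ at the positive real point where $j$ is rigid, which is unique by Assumption 2. Put $\sigma_j=1$ if there is none.

Fix a small $\epsilon>0$ and a small disc around each $z\in\mathcal Z$. From now on, $\kappa_j$ denotes the function on that disc given by
$$\kappa_j(s)=a_j(s)\ \text{ if $j$ is rigid at $z$},\qquad \kappa_j(s)=\sigma_j\epsilon\ \text{ otherwise}.$$
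By Part 1, (7) defines uniformly bounded holomorphic functions $\psi_j$ that satisfy (17) on the discs. At interior points, $|\psi_j|$ is bounded away from zero. At real interior points, its sign is $\sigma_j$.

Let $\psi'$ be the functions obtained by clamping all buses more than $R$ generations below $j$, keeping the same $\kappa$ elsewhere. The truncated network is in $\mathfrak F$, so $\psi'$ also satisfies (17). From (7),
$$\psi_j-\psi_j'=b_j\psi_j\psi_j'\sum_{k\in\mathrm{ch}(j)}L_k^2b_k(\psi_k-\psi_k').$$
Iterate this identity and apply the Cauchy–Schwarz inequality and Cauchy's estimates. This gives
$$\|J\psi_j-J\psi_j'\|\le C\rho^R.\tag{18}$$
The same argument for the numbers in Part 1 shows that $\sigma_j$ is determined by a bounded number of generations below $j$.

**• Part 3: Radial networks.** We seek pairs $U_j,\hat\Lambda_j\in\mathcal S$, drawn from a finite list and with $\hat\Lambda_j$ strictly proper, such that
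$$J\big[U_j(1+b_j\kappa_j\hat\Lambda_j)-\kappa_j\big]=0.\tag{19}$$
With $g_j=b_jU_j$, we also require
$$W=I+g(\mathcal L-\hat\Lambda)\quad\text{to have a uniformly bounded inverse on }\overline{\mathbf C}_+.\tag{20}$$

By (17) and Cauchy's estimates, every block satisfies
$$\sum_{k\text{ terminal}}\Big\|J\prod_{\ell\in[o,k]}L_\ell\psi_\ell\Big\|^2\le C\rho^m,$$
with $C$ independent of $m$. Fix $m$ such that $C_0^2C\rho^m<1/(2d)$. Lemma 2 then gives interpolants with
$$\sum_{k\text{ terminal}}\Big\|\prod_{\ell\in[o,k]}L_\ell U_\ell\Big\|_\infty^2<\frac1{2d}.\tag{21}$$

We next make this choice uniform. Number the lines at each bus. There are finitely many shapes of block, line types included. For each shape, the closure of the set of tuples $(J\psi_\ell)$ is compact. Every point of this closure satisfies the hypotheses of Lemma 2 and the preceding bound, so it has a solution of (21).

The inequality is strict, so corrections by $\mathcal I$ give solutions for all nearby tuples. A finite subcover yields $\delta_0,C_1>0$ such that every tuple within $\delta_0$ of the closure has a solution with $\|U_\ell\|_\infty\le C_1$. Fix one solution for each such tuple.

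For a block $\mathcal B$, compute functions $\psi^{\mathcal B}$ by clamping all buses more than $R$ generations below its range of depths. For large $R$, (18) places $(J\psi_\ell^{\mathcal B})_{\ell\in\mathcal B}$ within $\delta_0$ of the closure. Let $(U_\ell)$ be the corresponding solution. For $j\in\mathcal B$, put
$$\hat\Lambda_j=\mathcal L_{jj}-\sum_{k\in\mathrm{ch}(j)}L_k^2b_k\big[U_k+\mathcal I(J\psi_k^{\mathcal B}-JU_k)\big].$$
Then (19) follows from (7). The pair $(U_j,\hat\Lambda_j)$ depends only on the depth modulo $m$ and a bounded neighbourhood of $j$. In particular, only finitely many pairs occur.

To prove (20), split each descending path into complete crossings of blocks and two end pieces of length at most $m$. We have $|b_j|\le1$ on $\overline{\mathbf C}_+$, and each bus has at most $d$ children. Hence (21) gives $\|(gN)^n\|^2\le C2^{-n/m}$ there. As in Part 1, the right side of (15) has a bounded inverse, and the bound does not depend on $R$.

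By (18), $W$ differs from that matrix by $g(\Lambda-\hat\Lambda)=O(\rho^R)$. Taking $R$ large proves (20).

**• Part 4: Closing the loops.** Clamp at most $q$ buses to obtain a radial member, apply Part 3, and release the buses one at a time. Suppose that (19) and (20) hold before $j$ is released. Let $\mathcal L_{j*}$ be the row of its couplings to the buses already active, and put
$$\Lambda=\mathcal L_{jj}-\mathcal L_{j*}W^{-1}g\,\mathcal L_{j*}^\top\in\mathcal S.$$
The entries of $W$ come from a finite list and the degrees are bounded. Hence (20) extends to a fixed neighbourhood of $\overline{\mathbf C}_+$ in the Riemann sphere. The strictly proper functions $\Lambda$ are uniformly bounded there, so they form a precompact set in $\|\cdot\|_\infty$.

Let $\kappa_j=a_j$ near the points where $j$ is rigid, and $\kappa_j=0$ near the others. At each $z\in\mathcal Z$, (19) gives $W^{-1}g=M^{-1}b\kappa$. Therefore $1+b_j\kappa_j\Lambda$ is the Schur complement of the enlarged matrix $M$. By Part 1, it is bounded away from zero.

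For each bus type, take a finite $\eta$-net within the set of functions $\Lambda$ that occur. Let $\hat\Lambda_j$ be a nearest element of the net, and put
$$U_j=\mathcal IJ\big[\kappa_j/(1+b_j\kappa_j\hat\Lambda_j)\big].$$
Then (19) holds, and $U_j$ is bounded independently of $\eta$. The Schur complement of the enlarged $W$ is $1+g_j(\Lambda-\hat\Lambda_j)$, of modulus at least $1/2$ for small $\eta$. This preserves (20). At most $q$ such steps are needed.

**• Part 5: The controllers.** By (19),
$$h_j=\frac{g_j(1+T_j\hat\Lambda_j)-T_j}{t_j}\in\mathcal S.$$
Use the observer (3) together with
$$u_j=F_j\hat x_j+\alpha_jw_j,\qquad w_j=\hat\Lambda_jg_jw_j+h_j\beta_j\varepsilon_j,\tag{22}$$
with fixed stable realizations of the factors. These controllers are proper and form a finite list.

Open the network loop at $(v,w)$. In the coordinates $(x_j,x_j-\hat x_j)$, the result is a cascade of boundedly many stages, each with a block-diagonal state matrix made from finitely many Hurwitz blocks. It is therefore uniformly stable. It is also strictly proper; denote it by $(A_*,B_*,C_*)$.

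By (1), (4) and (22), its return difference is
$$\mathcal R=\begin{pmatrix}I+T\mathcal L&-t^u\\ht^y\mathcal L&I-\hat\Lambda g\end{pmatrix}=\begin{pmatrix}I+T\hat\Lambda&-t^u\\ht^y\hat\Lambda&I-\hat\Lambda g\end{pmatrix}\begin{pmatrix}W&0\\ht^y(\mathcal L-\hat\Lambda)&I\end{pmatrix}.$$
The first factor consists of $2\times2$ blocks of determinant $1$, by the definition of $h_j$. Thus (20) bounds $\mathcal R^{-1}$.

With $S=(sI-A_*)^{-1}$, the closed-loop resolvent is $S+SB_*\mathcal R^{-1}C_*S$. It is uniformly bounded for $\operatorname{Re}s\ge0$, and hence for $\operatorname{Re}s\ge-c$. The closed-loop matrices are uniformly bounded as well. The Cauchy integral for the matrix exponential now gives uniform stability. ∎

## Appendix C: Proof of Theorem 3

We use Landau's theorem in the following form, which follows from Schottky's theorem [22, Ch. XII]. If a holomorphic function $x$ on $|\zeta|<r$ omits two fixed values and $|x(0)|\le1$, then $|x'(0)|\le C/r$.

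Take the catalogue (12), and suppose that $\|G\|_\infty\le\gamma$ along a subsequence. We show that $\tau$ is then bounded by an absolute constant.

**• Part 1: Forced zeros.** Lemma 1 fixes $Z_j(1)$ and $Z_j'(1)$. With $\mathrm{Adj}$ the adjacency matrix,
$$G(1)=(4I-\mathrm{Adj})^{-1},\qquad G'(1)=\tfrac\tau4G(1)^2+O(1).$$
Hence $G_{jk}(1)\ge4^{-n-1}$ for buses at distance $n$. For adjacent buses, $x_{jk}=LG_{jk}$ satisfies $1/16\le x_{jk}(1)\le1$ and $x_{jk}'(1)\ge\tau/256-O(1)$.

Put $\zeta=(s-1)/(s+1)$. Let $\mathsf n(f)$ be the sum of $\log(1/|\zeta|)$ over the zeros of $f$ in $\mathbf C_+$, with multiplicity. This quantity is additive over products, and Jensen's formula gives
$$\mathsf n(f)\le\log(\|f\|_\infty/|f(1)|).$$
For large $\tau$, Landau's theorem shows that any holomorphic $x$ with the above bounds at $s=1$ satisfies
$$\mathsf n(x)+\mathsf n(1+x)\ge\log(c\tau),\tag{23}$$
with an absolute constant $c$.

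**• Part 2: Passage to the tree.** For any diagonal $\Pi$, (5) gives $G\Pi-\Pi G=G(\Pi\mathcal L-\mathcal L\Pi)G$. Fix a line $jk$ and a bus $a$ at bounded distance on the side of $j$. Let $\Pi$ select the buses within distance $R$ of $k$ on its own side. For $R$ up to a fixed fraction of the girth, the $(a,k)$ entry gives
$$G_{ak}(1+x_{jk})=LG_{aj}G_{kk}+\text{terms from the outer boundary}.$$
Different values of $R$ involve disjoint boundary lines. By the Cauchy–Schwarz inequality, the boundary terms have total modulus at most $6\gamma^2$ over all $R$. Their contribution to the identity therefore tends to zero with the girth.

We now take a local limit, as in [21]. Pull $G$ back to the infinite 3-regular tree by a uniformly random covering map. Its law is invariant under tree automorphisms. By Montel's theorem, the arrays lie in a compact metrizable space, so a subsequence of the laws converges. The limit is invariant and retains the bounds of Part 1. Almost surely, it satisfies the preceding identity without boundary terms. Taking $a=j$, and then comparing with general $a$, gives
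$$x_{jk}(1+x_{jk})=L^2G_{jj}G_{kk},\qquad G_{ak}G_{jj}=G_{aj}G_{jk}.\tag{24}$$

**• Part 3: Counting zeros.** Let $\nu_0,\nu_1,\nu_2$ be the expectations of $\mathsf n(G_{jj})$, $\mathsf n(x_{jk})$ and $\mathsf n(1+x_{jk})$. The first identity in (24) gives $\nu_1+\nu_2=2\nu_0$.

The zeros of $1+x_{jk}$ are, with multiplicity, the zeros of $G_{jj}G_{kk}$ at which $G_{jk}\ne0$. By the second identity, at a zero of $G_{jj}$ at most one neighbour $k$ has $G_{jk}\ne0$. Each such zero is thus counted on at most one of the three lines at $j$. Invariance gives $\nu_2\le2\nu_0/3$, and so $\nu_1\ge4\nu_0/3$.

Along a path $j_0,\dots,j_n$, (24) gives
$$G_{j_0j_n}=\prod_{l=1}^nG_{j_{l-1}j_l}\Big/\prod_{l=1}^{n-1}G_{j_lj_l}.$$
Consequently,
$$n\nu_0/3\le n\nu_1-(n-1)\nu_0=\mathbb E\,\mathsf n(G_{j_0j_n})\le\log\gamma+(n+1)\log4.$$
Letting $n\to\infty$ gives $\nu_0\le3\log4$. Then (23) gives $c\tau\le4^6$. Any sufficiently large $\tau$ proves the theorem. ∎

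## Appendix D: Proof of Theorem 4

Assign each line state to an active end of that line. Lines with two clamped ends are decoupled and stable, and can be discarded. A matrix has *range* $R$ if its blocks vanish between buses more than $R$ apart in the graph of active buses. The matrices $\mathbf A,\mathbf H$ have range $1$, and $\mathbf B$ has range $0$. All estimates below are uniform over the family.

**• Part 1: Gains of bounded range.** The hypothesis bounds the optimal cost $\int(\|X\|^2+\|u\|^2)dt$. The associated Riccati solution therefore satisfies $P\le CI$. The matrix $A_P=\mathbf A-\mathbf{BB}^\top P$ is bounded and satisfies $A_P^\top P+PA_P\le-I$. It is uniformly stable, and remains so after small changes in the gain.

The finite-horizon solutions satisfy $0\le P-P(t)\le C^2I/t$. Indeed, an optimal trajectory on $[0,t]$ passes through a state with $\|X\|^2\le C\|X(0)\|^2/t$, where one can switch to the infinite-horizon policy.

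For fixed $t$, Euler's method for the Riccati differential equation approximates $P(t)$ uniformly. Its iterates are polynomials in $\mathbf A$, $\mathbf A^\top$ and $\mathbf{BB}^\top$. We may therefore take $\mathbf F$ of bounded range, and by duality $\mathbf K$ as well. The controller
$$\dot\xi=(\mathbf A+\mathbf{BF}-\mathbf{KH})\xi+\mathbf Ky,\qquad u=\mathbf F\xi\tag{25}$$
then gives a uniformly stable closed-loop matrix $A_{\rm cl}$.

**• Part 2: Signalling.** For active buses $j,k$ joined by a line $e$, the open-loop transfer function from $u_j$ to $y_k$ is $P_k^y(L_e+O(s^{-3}))P_j^u$. By Assumption 1, some scalar entry equals $\eta s^{-r}+O(s^{-r-1})$, where $\eta\ne0$ and $r$ depend only on the component types.

Divide the directed lines into boundedly many classes, each with a common $r$ and with senders more than $r+3$ apart. Fix a smooth $\varphi$ supported in $(0,1)$, with $\int\varphi=0$ and $\int\varphi^2=1$. In a slot of length $\delta$, the senders of one class apply
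$$u=\omega\,\frac{d^r}{dt^r}\varphi(t/\delta),$$
where the vector $\omega$ holds their messages in the chosen input channels. Integration by parts gives
$$X(t)=X(0)+\sum_{n=0}^{r-1}\mathbf A^n\mathbf B\omega\,\frac{d^{r-1-n}}{dt^{r-1-n}}\varphi(t/\delta)+O(\delta)(\|X(0)\|+\|\omega\|).$$
The sum vanishes at the end of the slot.

At each receiver, the chosen output equals its initial value plus $\eta\omega_j\varphi(t/\delta)$, up to the remainder. This is because the earlier Markov parameters from its own sender vanish, and the other senders are out of range. Integrating against $\varphi(t/\delta)/(\eta\delta)$ recovers the messages with error $O(\delta)$ in operator norm. A slot with zero input similarly samples $y$.

**• Part 3: Emulation.** After boundedly many slots, each converter knows its own components of both right-hand sides in (25), up to $O(\delta)$. It holds its input for a time $h$, takes one Euler step for $\xi$, and clears its auxiliary registers.

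The map of $(X,\xi)$ over one period is $I+hA_{\rm cl}+O(h^2+\delta)$. Take $\delta=h^2$ with $h$ small. This map is then a uniform contraction in the norm given by the Lyapunov equation of $A_{\rm cl}$, which is uniformly equivalent to the Euclidean norm. With $h$ fixed, the growth within a period is bounded. ∎

## References

[1] K. Laib, J. Watson, Y. Ojo and I. Lestas, "Decentralized stability conditions for DC microgrids: Beyond passivity approaches," arXiv:2109.02708, 2021.

[2] M. Tucci, S. Riverso, J. C. Vasquez, J. M. Guerrero and G. Ferrari-Trecate, "A decentralized scalable approach to voltage control of DC islanded microgrids," arXiv:1503.06292, 2015.

[3] P. Nahata, R. Soloperto, M. Tucci, A. Martinelli and G. Ferrari-Trecate, "A passivity-based approach to voltage stabilization in DC microgrids with ZIP loads," *Automatica*, vol. 113, 2020.

[4] L. Hallinan and I. Lestas, "Decentralised plug-and-play stability conditions for AC grids," Parts I and II, arXiv:2609.07315 and arXiv:2609.07331, 2026.

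[5] A. Gorbunov et al., "Systematic SDP search for decentralized stability certificates," arXiv:2610.02904, 2026.

[6] L. Huang et al., "Decentralized stability certificates for interoperability in power-electronics-dominated power systems," arXiv:2610.26527, 2026.

[7] R. Pates and E. Mallada, "Robust scale-free synthesis for frequency control in power systems," *IEEE Trans. Control Netw. Syst.*, vol. 6, 2019.

[8] Z. Sun, S. Jiang, X. Peng, X. He and H. Geng, "Passivity-based decentralized stability criterion and active-damping design for DC microgrids," arXiv:2611.30503, 2026.

[9] X. Peng, Z. Li, X. Ru, X. Chen and F. Liu, "Relative-degree wall restricts passivity-based stability analysis in inverter-dominant grids," arXiv:2608.29474, 2026.

[10] S.-H. Wang and E. J. Davison, "On the stabilization of decentralized control systems," *IEEE Trans. Autom. Control*, vol. 18, 1973.

[11] P. Seiler, A. Pant and K. Hedrick, "Disturbance propagation in vehicle strings," *IEEE Trans. Autom. Control*, vol. 49, 2004.

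[12] R. H. Middleton and J. H. Braslavsky, "String instability in classes of linear time invariant formation control with limited communication range," *IEEE Trans. Autom. Control*, vol. 55, 2010.

[13] R. Pates and K. Yamamoto, "Sensitivity function trade-offs for networks with a string topology," arXiv:1809.07230, 2018.

[14] G. Zames and B. A. Francis, "Feedback, minimax sensitivity, and optimal robustness," *IEEE Trans. Autom. Control*, vol. 28, 1983.

[15] D. C. Youla, J. J. Bongiorno and C. N. Lu, "Single-loop feedback-stabilization of linear multivariable dynamical plants," *Automatica*, vol. 10, 1974.

[16] M. Vidyasagar, *Control System Synthesis: A Factorization Approach*. MIT Press, 1985.

[17] H. Kobayashi, H. Hanafusa and T. Yoshikawa, "Controllability under decentralized information structure," *IEEE Trans. Autom. Control*, vol. 23, 1978.

[18] B. D. O. Anderson and J. B. Moore, "Time-varying feedback laws for decentralized control," *IEEE Trans. Autom. Control*, vol. 26, 1981.

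[19] S. Shin, Y. Lin, G. Qu, A. Wierman and M. Anitescu, "Near-optimal distributed linear-quadratic regulator for networked systems," arXiv:2204.05551, 2022.

[20] S. Yamamoto and H. Kimura, "On structured singular values of reciprocal matrices," in *Proc. American Control Conference*, 1995.

[21] I. Benjamini and O. Schramm, "Recurrence of distributional limits of finite planar graphs," *Electron. J. Probab.*, vol. 6, 2001.

[22] J. B. Conway, *Functions of One Complex Variable I*, 2nd ed. Springer, 1978.
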